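# Exact spectroscopic footprints of quantum friction and their fundamental limits in nonreciprocal and chiral media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Casimir–Polder frequency shift and decay rate of an atom that travels parallel to a planar nonreciprocal or chiral body. Macroscopic quantum electrodynamics gives both quantities for every speed below $c$, every distance, and arbitrary dispersion and absorption. At first order in the velocity, a surface with no preferred in-plane direction produces three terms: an ordinary, a nonreciprocal and a chiral one. We prove a spectral representation for the reflection matrix of every passive and causal surface of this kind. From it we deduce material-independent bounds on the nonresonant parts of all three terms. The bounds hold at all distances, and their constants are optimal. We also determine all such surfaces that leave no trace of the motion. They include the perfect nonreciprocal mirror, for which a nonzero shift had been predicted. The results are applied to three ideal mirrors, a topological insulator and an isotropic chiral medium.

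## I. Introduction

An atom gliding over a surface exchanges Doppler-shifted virtual photons with it. The resulting drag, quantum friction, is extremely weak. The same exchange makes atomic levels and lifetimes depend on the velocity, and Klatt, Bennett and Buhmann proposed to look for it there [1]. For real dipole matrix elements near a dielectric, they found that parallel motion enters only at second order. Buhmann *et al.* later observed that a circular transition can make a moving atom chiral. They computed the first-order Röntgen shift near an ideal chiral mirror [2].

The closest work to ours is that of Franca *et al.* [3], who treated nonreciprocal and chiral media to first order in $v/c$. They identified the relevant atomic response quantities and gave near- and far-field shifts for five media with frequency-independent response. Their velocity-dependent shift contains downward transitions only, and the evaluation of the decay rates was left open.

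Other aspects of the problem are well developed. The force on a particle near an ordinary medium is known at relativistic speeds [4,5]. The coupling of a rotating dipole to the transverse spin of evanescent waves underlies rolling friction [6], handedness-dependent friction [7] and a Magnus-like force [8]. The level shift of an isotropic atom above a rotating surface has also been obtained [9].

These works do not say which surfaces leave a spectroscopic footprint, or how large it can be. Passivity has been used to bound the Casimir force between mirrors [10] and the static Casimir–Polder force for a given susceptibility [11]. It has also been used to constrain chiral repulsion [12]. Relativistic causality restricts the response of bulk media through Leontovich's dispersion relation [13,14]. We carry this last idea over to the reflection matrix of a surface, at fixed normal wave number.

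Our main results are the optimal bounds (26)–(28) and the necessary and sufficient condition (29) for the absence of all velocity effects. To our knowledge both are new, as is the representation (7)–(8) behind them. We also obtain the first-order shifts and rates at arbitrary distance, Eqs. (18)–(22). These correct several results of Ref. [3].

The paper proceeds as follows. Section II describes the field seen by the atom and the constraints on the surface. Section III derives the shifts, rates and bounds. Section IV treats five media, Sec. V discusses Rydberg atoms, and Sec. VI concludes. The longer proofs are in the appendices.

## II. The electromagnetic field along the trajectory

We set $\hbar=c=\varepsilon_0=\mu_0=1$ unless these constants are displayed. The body fills the lower half-space, is invariant under in-plane translations, and is at zero temperature. The atom moves at height $z$ with velocity $\mathbf v=v\mathbf e_x$, and $\gamma=(1-v^2)^{-1/2}$.

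Let $\mathbf q=q\mathbf e_q$ be the in-plane wave vector, with azimuth $\phi$. Let $\kappa=\sqrt{q^2-\omega^2}$, with $\mathrm{Re}\,\kappa>0$ for $\mathrm{Im}\,\omega>0$. The scattering Green's tensor is [15]

$$
\omega^2\mathbb G^{(1)}(\mathbf r,\mathbf r';\omega)=\int\!\frac{d^2q}{(2\pi)^2}\,e^{i\mathbf q\cdot(\mathbf r-\mathbf r')}\frac{e^{-\kappa(z+z')}}{2\kappa}\sum_{\sigma,\sigma'=s,p}r_{\sigma\sigma'}\,\mathbf u^+_\sigma\otimes\mathbf u^-_{\sigma'},\tag{1}
$$

$$
\mathbf u_s^\pm=\omega\,\mathbf e_q\times\mathbf e_z,\qquad \mathbf u_p^\pm=q\,\mathbf e_z\mp i\kappa\,\mathbf e_q .\tag{2}
$$

The vectors $\mathbf u^\pm$ belong to waves with wave vectors $\mathbf K^\pm=\mathbf q\pm i\kappa\mathbf e_z$. In the rest frame of the atom their electric fields are

$$
\tilde{\mathbf u}^\pm=\gamma\left[\mathbf u^\pm+\mathbf v\times(\mathbf K^\pm\times\mathbf u^\pm)/\omega\right]-(\gamma-1)(\mathbf u^\pm\cdot\mathbf e_x)\,\mathbf e_x .\tag{3}
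$$

We define

$$
\mathbb g_v(\omega,\mathbf q)=\frac{e^{-2\kappa z}}{2\kappa}\sum_{\sigma,\sigma'}r_{\sigma\sigma'}\,\tilde{\mathbf u}^+_\sigma\otimes\tilde{\mathbf u}^-_{\sigma'} .\tag{4}
$$

For any linear medium, reciprocal or not, the spectral density of the ground-state electric field is $\omega^2\mathcal I[\mathbb G]/\pi$, where $\mathcal I[\mathbb G]=(\mathbb G-\mathbb G^\dagger)/2i$ [16]. The free-space part is Lorentz invariant and is dropped from now on. Applying Eq. (3) to both fields gives the correlator of the rest-frame field at proper time $\tau$,

$$
\langle\hat{\mathbf E}'(\tau)\otimes\hat{\mathbf E}'(0)\rangle=\frac1\pi\int_0^\infty\! d\omega\int\!\frac{d^2q}{(2\pi)^2}\,\mathcal I[\mathbb g_v]\,e^{-i\omega'\tau},\qquad\omega'=\gamma(\omega-vq_x).\tag{5}
$$

### A. Reflection by a passive and causal surface

We call a surface *admissible* if it has the following three properties.

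1. It is invariant under rotations about $\mathbf e_z$.
2. The map from incident to reflected fields preserves real fields and is analytic in $(\omega,q_x,q_y)$ for $\mathrm{Im}\,\omega>|\mathrm{Im}\,\mathbf q|$.
3. In that domain the total field obeys $\mathrm{Re}(\mathbf E\times\mathbf B^*)\cdot\mathbf e_z\le0$ just above the surface.

Property 2 says that the body is stable and carries no signal faster than light. Property 3 is passivity. It holds whenever the body has an energy density $U$ and flux $\mathbf J$ with $\partial_tU+\nabla\cdot\mathbf J\le0$ and $|\mathbf J|\le U$. Indeed, for fields proportional to $e^{-i\omega t+i\mathbf q\cdot\mathbf r}$ the balance gives

$$
\partial_zJ_z\le-2(U\,\mathrm{Im}\,\omega-\mathbf J\cdot\mathrm{Im}\,\mathbf q)\le0,
$$

which is then integrated over the depth. The class thus covers dispersive and absorbing dielectric, magnetic, chiral and magnetoelectric media. It also covers conducting and Hall sheets, and stacks of all of these.

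It is convenient to write

$$
a=\frac{r_{pp}-r_{ss}}2,\quad b=\frac{r_{sp}+r_{ps}}2,\quad m=\frac{r_{pp}+r_{ss}}2,\quad\chi=\frac{r_{sp}-r_{ps}}2 .\tag{6}
$$

Here $b$ is the nonreciprocal and $\chi$ the chiral coefficient. In the basis $\mathbf u_h^\pm=(\mathbf u_p^\pm+ih\mathbf u_s^\pm)/\sqrt2$ of helicity $h=\pm1$, the amplitude for keeping the helicity is $m-ih\chi$. The amplitude for reversing it is $a+ihb$.

By properties 1 and 2, the matrix $r$ is analytic in $\omega$ and $q^2$. It is real when $\omega=i\xi$ and $q$ is real. At normal incidence, conservation of angular momentum forces the helicity to reverse, so $m=\chi=0$ at $q=0$.

We now regard $r$ as a function of $\omega$ and $\kappa$, with $q^2=\kappa^2+\omega^2$. Appendix A proves the following statement.

*For an admissible surface and each $\kappa>0$, there is a positive $2\times2$ matrix measure $P$ on $\mathbb R\cup\{\infty\}$, with total mass the unit matrix, such that for $\mathrm{Im}\,\omega>0$*

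$$
r(\omega,\kappa)=\int dP(\Omega)\,\frac{\Omega+\omega}{\Omega-\omega}.\tag{7}
$$

*Moreover, there are probability measures $\nu_\pm$ on $\mathbb R$ with*

$$
m-ih\chi=\Big(1+\frac{\omega^2}{\kappa^2}\Big)\int d\nu_h(\Omega)\,\frac{\Omega}{\Omega-\omega},\tag{8}
$$

*and $\mathrm{tr}\,P=(1+\Omega^2/\kappa^2)\,\nu$ on $\mathbb R$, where $\nu=(\nu_++\nu_-)/2$.*

Take $\omega=i\xi$ with $0<\xi<\kappa$, and let $K(x)=x/(1+x^2)$. The real and imaginary parts of Eq. (8) are

$$
m=\Big(1-\frac{\xi^2}{\kappa^2}\Big)\int\frac{\Omega^2\,d\nu}{\Omega^2+\xi^2}\ge0,\qquad
\chi=-\Big(1-\frac{\xi^2}{\kappa^2}\Big)\int d\nu_+\,\frac{\xi\Omega}{\Omega^2+\xi^2}.\tag{9}
$$

Since $K\le1/2$ and $\int_0^\infty K(x)\,dx/x=\pi/2$, it follows that

$$
|\chi|\le\frac12,\qquad\int_0^\kappa\frac{d\xi}{\xi}\,|\chi(i\xi,\kappa)|\le\frac\pi2 .\tag{10}
$$

## III. Internal atomic dynamics: shifts, rates and their bounds

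### A. Arbitrary velocity

The atom couples to the field through $-\hat{\mathbf d}\cdot\hat{\mathbf E}'$. As in Ref. [3], we assume weak coupling and no quasidegenerate transitions. We work to second order in the dipole moment.

The shift and decay rate of level $n$, per unit proper time, are given by $\delta\omega_n-i\Gamma_n/2=\sum_k\Sigma_{nk}$, where

$$
\Sigma_{nk}=-i\int_0^\infty d\tau\,e^{i\omega_{nk}\tau}\,\mathbf d_{nk}\cdot\langle\hat{\mathbf E}'(\tau)\otimes\hat{\mathbf E}'(0)\rangle\cdot\mathbf d_{kn}.
$$

With $f=\mathbf d_{nk}\cdot\mathbb g_v\cdot\mathbf d_{kn}$, Eq. (5) yields

$$
\Sigma_{nk}=-\frac1\pi\int_0^\infty d\omega\int\frac{d^2q}{(2\pi)^2}\,\frac{\mathrm{Im}f(\omega,\mathbf q)}{\omega'-\omega_{nk}-i0}.\tag{11}
$$

For ideal mirrors the frequency integral is understood with a vanishing exponential cutoff.

Split the step function as $\vartheta(\omega)=\vartheta(\omega')+[\vartheta(\omega)-\vartheta(\omega')]$. In the first part, change variables from $\omega$ to $\omega'$ and introduce

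$$
\mathcal G(\omega')=\frac1\gamma\int\frac{d^2q}{(2\pi)^2}\,f(\omega'/\gamma+vq_x,\mathbf q).\tag{12}
$$

This function is analytic for $\mathrm{Im}\,\omega'>0$. Write $2i\,\mathrm{Im}\,\mathcal G=\mathcal G-\mathcal G^*$ and rotate the two contours onto the positive and negative imaginary axes. The result is

$$
\Sigma_{nk}=-\vartheta(\omega_{nk})\,\mathcal G(\omega_{nk})-\frac1\pi\,\mathrm{Re}\int_0^\infty\frac{\mathcal G(i\xi)\,d\xi}{i\xi-\omega_{nk}}+\Sigma^{\rm an}_{nk},\tag{13}
$$

$$
\Sigma^{\rm an}_{nk}=-\frac1\pi\int\frac{d^2q}{(2\pi)^2}\int_0^{vq_x}d\omega\,\frac{\mathrm{Im}f(\omega,\mathbf q)}{\omega'-\omega_{nk}-i0}.\tag{14}
$$

The three terms in Eq. (13) are the resonant, nonresonant and anomalous-Doppler contributions. The surface-induced rate follows directly from Eq. (11):

$$
\Gamma_{nk}=\frac2\gamma\int\frac{d^2q}{(2\pi)^2}\,\big[\vartheta(\omega)\,\mathrm{Im}f(\omega,\mathbf q)\big]_{\omega=\omega_{nk}/\gamma+vq_x}.\tag{15}
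$$

These equations are exact in $v$ and do not require in-plane isotropy. At $v=0$ they reduce to the results of Ref. [15].

### B. First order in the velocity

From here on the surface is admissible. For the expansion in $v$ we also assume that $r$ is smooth in frequency at $\omega=0$ and at the transition frequency. The static matrix $r(0,\kappa)$ is Hermitian by Eq. (7), so $\mathrm{Im}f=O(\omega)$ and $\Sigma^{\rm an}_{nk}=O(v^2)$.

With $\mathbf d=\mathbf d_{nk}$, the atomic quantities introduced in Ref. [3] read

$$
S=v\,\mathrm{Im}(d_z^*d_x),\qquad T=v\,\mathrm{Re}(d_z^*d_y),\qquad R=v\,\mathrm{Im}(d_z^*d_y).\tag{16}
$$

That reference sets $S=0$ by requiring $\mathbf v\cdot\mathbf d=0$. No such constraint applies to a transition dipole. For example, $\mathbf d\propto\mathbf e_z+i\mathbf e_x$ describes an ordinary circular transition about the $y$ axis. We therefore keep $S$.

Appendix B shows that

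$$
\mathcal G(\omega)=\mathcal G(\omega)|_{v=0}+2\left[SF_S+TF_T+iRF_R\right]+O(v^2),\tag{17}
$$

where

$$
F_S=\frac1{8\pi}\int_{-i\omega}^\infty d\kappa\,e^{-2\kappa z}\,\kappa\left[q^2\partial_\omega r_{pp}+2\omega m\right],\tag{18}
$$

$$
F_T=-\frac{\omega}{8\pi}\int_{-i\omega}^\infty d\kappa\,e^{-2\kappa z}\,q^2\,\partial_\omega b,\tag{19}
$$

$$
F_R=\frac1{8\pi}\int_{-i\omega}^\infty d\kappa\,e^{-2\kappa z}\left[2\kappa^2\chi-\omega q^2\partial_\omega\chi\right].\tag{20}
$$

The path is $\kappa=\sqrt{q^2-\omega^2}$ with $0\le q<\infty$. All frequency derivatives are taken **at fixed $\kappa$**.

The first-order resonant shift and rate are

$$
\delta\omega^{\rm res}_{nk}-\tfrac i2\Gamma_{nk}=-2\vartheta(\omega_{nk})\left[SF_S+TF_T+iRF_R\right]_{\omega=\omega_{nk}}.\tag{21}
$$

On the imaginary axis $F_S$ is imaginary, while $F_T$ and $F_R$ are real. The first-order nonresonant shift is therefore

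$$
\delta\omega^{\rm nres}_{nk}=-\frac2\pi\int_0^\infty d\xi\,\frac{\xi\,[S\,\mathrm{Im}F_S(i\xi)+RF_R(i\xi)]-\omega_{nk}TF_T(i\xi)}{\xi^2+\omega_{nk}^2}.\tag{22}
$$

For a ground-state atom, Eq. (22) is the entire first-order shift.

### C. Material-independent bounds

Write Eq. (22) as $\delta\omega^S+\delta\omega^T+\delta\omega^R$, and let $\omega_0=|\omega_{nk}|$. Exchanging the order of integration gives

$$
\delta\omega^S=-\frac{S}{4\pi^2\omega_0}\int_0^\infty d\kappa\,\kappa^3e^{-2\kappa z}\int_0^\kappa\frac{d\xi}\xi\,K(\xi/\omega_0)\,w_S,\tag{23}
$$

$$
\delta\omega^T=\frac{T\,\mathrm{sgn}\,\omega_{nk}}{4\pi^2}\int_0^\infty d\kappa\,\kappa^2e^{-2\kappa z}\int_0^\kappa\frac{d\xi}\xi\,K(\xi/\omega_0)\,w_T,\tag{24}
$$

with

$$
w_S=-\Big(1-\frac{\xi^2}{\kappa^2}\Big)\xi\partial_\xi r_{pp}+\frac{2\xi^2}{\kappa^2}\,m,\qquad w_T=-\Big(1-\frac{\xi^2}{\kappa^2}\Big)\xi\partial_\xi b .
$$

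In the chiral term we integrate by parts in $\xi$. The boundary terms vanish, leaving

$$
\delta\omega^R=-\frac{R}{2\pi^2}\int_0^\infty d\kappa\,\kappa^2e^{-2\kappa z}\int_0^\kappa\frac{d\xi}\xi\Big(1-\frac{\xi^2}{\kappa^2}\Big)\Big[1-\frac{\omega_0^4}{(\xi^2+\omega_0^2)^2}\Big]\chi .\tag{25}
$$

Both factors multiplying $\chi$ lie between 0 and 1. By Eq. (10), the inner integral in Eq. (25) is at most $\pi/2$ in modulus. Appendix C shows that the inner integral in Eq. (23) lies in $[0,\pi/4]$. It also shows that the one in Eq. (24) is at most $\pi/8$ in modulus.

The remaining integrals are $\int_0^\infty\kappa^2e^{-2\kappa z}d\kappa=1/4z^3$ and $\int_0^\infty\kappa^3e^{-2\kappa z}d\kappa=3/8z^4$. Restoring SI units, we arrive at the main result.

*For every admissible surface, every transition and every distance,*

$$
0\le-\frac{\delta\omega^S}{S}\le\frac{3}{128\pi\hbar\varepsilon_0\,\omega_0z^4},\tag{26}
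$$

$$
|\delta\omega^T|\le\frac{|T|}{128\pi\hbar\varepsilon_0c\,z^3},\tag{27}
$$

$$
|\delta\omega^R|\le\frac{|R|}{16\pi\hbar\varepsilon_0c\,z^3}.\tag{28}
$$

*None of the three constants can be lowered.*

Appendix C gives explicit media that approach each bound. Equation (26) also fixes a sign: no admissible surface can reverse the nonresonant shift associated with $S$.

### D. Surfaces without a footprint

*For an admissible surface the following statements are equivalent.*

*(a) The shift $\delta\omega^S$ vanishes for one transition with $S\neq0$ at one distance.*

*(b) The reflection matrix satisfies*

$$
m=\chi=0,\qquad a=a(\kappa),\qquad b=b(\kappa).\tag{29}
$$

*(c) All shifts and rates per unit proper time are independent of the velocity, for all $|v|<c$.*

That (c) implies (a) follows by considering an upward transition of frequency $\omega_0$ with $d_y=0$.

Suppose that (a) holds. Both terms of $w_S$ are nonnegative by Appendix C, so $m(i\xi,\kappa)=0$ for all $0<\xi<\kappa$. By Eq. (9), $\nu$ is then concentrated at $\Omega=0$. Hence $\chi=0$, and $P$ is supported on $\{0,\infty\}$. Equation (7) shows that $r$ does not depend on $\omega$ at fixed $\kappa>0$. Analytic continuation gives (b).

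Now suppose that (b) holds. The sum in Eq. (1) becomes $\sum_h(a-ihb)\,\mathbf u_h^+\otimes\mathbf u_h^-$. Helicity is Lorentz invariant, so

$$
\tilde{\mathbf u}_h^\pm=\lambda_h^\pm\,\mathbf u^\pm_h(\omega',\mathbf q'),\qquad \mathbf q'=(\gamma(q_x-v\omega),\,q_y).
$$

Comparing $z$ components in Eq. (3) gives

$$
q'\lambda_h^\pm=\gamma\,(q-v\omega\cos\phi\mp hv\kappa\sin\phi).\tag{30}
$$

Since $q'^2=\gamma^2[(q-v\omega\cos\phi)^2-v^2\kappa^2\sin^2\phi]$, we have $\lambda_h^+\lambda_h^-=1$. The boost also leaves $\kappa$ unchanged. Therefore $\mathbb g_v(\omega,\mathbf q)=\mathbb g_0(\omega',\mathbf q')$.

For evanescent waves, $a(\kappa)$ and $b(\kappa)$ are real and $\mathbf u^-_\sigma=(\mathbf u^+_\sigma)^*$, so $\mathcal I[\mathbb g_v]=0$. For propagating waves, $\omega$ and $\omega'$ have the same sign. The measure $d\omega\,d^2q$ is invariant. Hence the correlator (5) does not depend on $v$, which proves (c).

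A surface is thus either invisible to the motion at all orders, or it shifts a suitably oriented circular transition already at first order.

## IV. Applications

Two limits of Eqs. (18)–(20) will be useful. For a local medium the reflection coefficients tend to functions of $\omega$ alone as $\kappa\to\infty$. Denoting their derivatives by primes, we find the nonretarded forms

$$
F_S\simeq\frac{3r_{pp}'}{64\pi z^4},\qquad F_T\simeq-\frac{\omega b'}{32\pi z^3},\qquad F_R\simeq\frac{2\chi-\omega\chi'}{32\pi z^3}.\tag{31}
$$

For comparable coefficients, the term in $S$ exceeds the other two by a factor of order $c/\omega z$.

In the retarded limit, a term $e^{2i\omega z}/z$ would come from the endpoint $q=0$. All three integrands vanish there, because $m$ and $\chi$ are $O(q^2)$. The endpoint contribution is therefore $O(z^{-2})$. The first-order $z^{-1}$ laws of Ref. [3] do not occur for admissible surfaces.

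### A. Perfectly conducting mirror

Here $a=1$ and $b=m=\chi=0$, so Eq. (29) holds. The shifts and rates are independent of $v$ to all orders, as expected from the boost invariance of the boundary condition. No restriction on $\mathbf v\cdot\mathbf d$ is needed.

### B. Perfectly reflecting nonreciprocal mirror

Here $b=\pm1$ and $a=m=\chi=0$, so Eq. (29) holds again. The motion leaves no footprint. This contradicts the shift $-T/16\pi z^3$ found for $b=-1$ in Ref. [3].

The discrepancy can be located. For constant $b$, the Doppler term (B3) alone gives the resonant shift

$$
\frac{bT}{16\pi z^3}\,\mathrm{Re}\left[(1-2i\omega z+4\omega^2z^2)\,e^{2i\omega z}\right]_{\omega=\omega_{nk}}.\tag{32}
$$

Its nonretarded limit is the value just quoted. Its two limits also coincide with the topological-insulator formulas of Ref. [3]. However, the Röntgen term (B2) is exactly the negative of Eq. (32).

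The cancellation has an independent explanation. This mirror is a perfect electromagnetic conductor [17], obtained from a perfect conductor by a duality rotation. Duality rotations commute with Lorentz transformations, so the mirror looks the same at every parallel velocity.

### C. 3D topological insulator

Consider a nonmagnetic half-space with permittivity $\varepsilon$ and topological parameter $\Delta$. The coefficients of Refs. [3,15] give $\chi=0$ and

$$
b=-\frac{2\Delta}{N},\qquad N=1+\varepsilon+\Delta^2+y+\frac\varepsilon y,\qquad y^2=1-(\varepsilon-1)\frac{\omega^2}{\kappa^2}.\tag{33}
$$

For constant $\varepsilon$ and $\Delta$, we have $\partial_\omega y=-(\varepsilon-1)\omega/\kappa^2y$ and $y^2-\varepsilon=-(\varepsilon-1)q^2/\kappa^2$. Equation (19) becomes

$$
F_T=-\frac{\Delta(\varepsilon-1)^2\omega^2}{4\pi}\int_{-i\omega}^\infty d\kappa\,e^{-2\kappa z}\frac{q^4}{\kappa^4y^3N^2}.\tag{34}
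$$

The footprint is proportional to $(\varepsilon-1)^2$. The axion coupling alone does not produce one, in agreement with Eq. (29). At short distance $F_T$ grows only as $z^{-1}$, and the nonresonant shift dominates. Equation (22) gives

$$
\delta\omega^T\simeq\frac{\Delta(\varepsilon-1)^2T}{8\pi^2}\times
\begin{cases}I_0\,\omega_{nk}/z^2,&\omega_0z\ll1,\\[2pt] 3I_2/(2\omega_{nk}z^4),&\omega_0z\gg1,\end{cases}\tag{35}
$$

where

$$
I_j=\int_0^1\frac{x^j(1-x^2)^2}{y^3N^2}\,dx,\qquad y^2=1+(\varepsilon-1)x^2 .
$$

A $z^{-3}$ law in $T$ therefore requires dispersion. With $b(\omega)=-2\Delta/(2\varepsilon+2+\Delta^2)$, Eqs. (21) and (31) give, for a downward transition of frequency $\omega$,

$$
\delta\omega^{{\rm res},T}\simeq\frac{\omega T\,\mathrm{Re}\,b'}{16\pi z^3},\qquad\Gamma^T\simeq-\frac{\omega T\,\mathrm{Im}\,b'}{8\pi z^3}.\tag{36}
$$

### D. Perfectly reflecting chiral mirror

Inserting a constant $\chi$ formally into Eq. (20) gives

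$$
F_R=\frac{\chi}{16\pi z^3}\,(1-2i\omega z-2\omega^2z^2)\,e^{2i\omega z}.\tag{37}
$$

The nonretarded resonant shift is $R\,\mathrm{Im}\,\chi/8\pi z^3$, in agreement with Ref. [3]. The Röntgen part alone is $3/2$ times larger and reproduces the magnitude found in Ref. [2].

This mirror is not admissible, since by Eq. (9) the condition $m\equiv0$ forces $\chi\equiv0$. Butcher *et al.* already regarded it as unrealizable on the basis of constitutive relations [18]. Equation (10) is a quantitative statement that does not depend on such relations. At imaginary frequencies, no admissible structure exceeds half of the ideal chiral reflection amplitude.

### E. Isotropic chiral medium

For chirality parameter $\kappa_c$, the nonretarded coefficient is [3,18]

$$
\chi(\omega)=\frac{2i\kappa_c}{(\varepsilon+1)(\mu+1)-\kappa_c^2}.\tag{38}
$$

For a downward transition of frequency $\omega$, Eqs. (21) and (31) give

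$$
\delta\omega^{{\rm res},R}\simeq\frac{R\,\mathrm{Im}(2\chi-\omega\chi')}{16\pi z^3},\qquad\Gamma^R\simeq\frac{R\,\mathrm{Re}(2\chi-\omega\chi')}{8\pi z^3}.\tag{39}
$$

Below the material resonances, optical activity has $\chi\propto\omega$. Dispersion then halves the resonant shift obtained with a constant $\chi$. The nonresonant shift (25) has the same $z^{-3}$ dependence and must be retained.

## V. Discussion

Table I collects the three footprints.

| Atomic quantity | Surface property | Nonretarded resonant law | Bound on the nonresonant shift |
|---|---|---|---|
| $S$ | any violation of Eq. (29) | $r_{pp}'/z^4$ | $3\lvert S\rvert/(128\pi\omega_0z^4)$ |
| $T$ | nonreciprocity with $\partial_\omega b\ne0$ | $\omega b'/z^3$ | $\lvert T\rvert/(128\pi z^3)$ |
| $R$ | chirality | $(2\chi-\omega\chi')/z^3$ | $\lvert R\rvert/(16\pi z^3)$ |

*Table I. First-order footprints, in units with $\hbar=c=\varepsilon_0=1$.*

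References [2,3] propose Rydberg atoms as probes, because $R$ for a single transition grows as the fourth power of the principal quantum number. The nonresonant term changes this assessment.

Consider transitions that are slow compared with $c/z$ and with the resonances of a transparent chiral medium. Then $\chi(i\xi)\simeq\chi_1\xi$, and Eq. (20) gives $F_R(i\xi)\simeq C_1\xi$ with $C_1=\chi_1/32\pi z^3$.

Equation (22) contributes $R(C_0+C_1|\omega_{nk}|)$, where $C_0=-(2/\pi)\int_0^\infty F_R(i\xi)\,d\xi/\xi$. Equation (21) contributes $-2RC_1\omega_{nk}\vartheta(\omega_{nk})$. For upward and downward transitions alike, the sum is

$$
R_{nk}\,(C_0+C_1\omega_{kn})+o(\omega_{kn}).\tag{40}
$$

For one electron in a local potential, two sum rules apply:

$$
\sum_kR_{nk}=0,\qquad\sum_k\omega_{kn}R_{nk}=-\frac{e^2v\langle L_x\rangle}{2m_e}.\tag{41}
$$

The first holds because $\hat d_y$ and $\hat d_z$ commute. The second follows from $[\hat H,\hat z]=-i\hat p_z/m_e$ and from $\langle\hat y\hat p_z+\hat z\hat p_y\rangle=0$ in a stationary state.

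To the extent that slow transitions exhaust these sums, the chiral shift of the level is, in SI units,

$$
\delta\omega_n^R\simeq-\frac{r_ec\,\chi_1}{16z^3}\,\frac{\mathbf v\cdot\langle\mathbf L\rangle}{\hbar},\tag{42}
$$

where $r_e$ is the classical electron radius. The enhancement with the principal quantum number has cancelled, and only the angular momentum remains.

As an illustration, take $\chi_1=1$ fs, $v=300$ m/s, $z=1\,\mu$m and $\langle L_x\rangle=\hbar$. Equation (42) gives about $0.02$ rad/s in magnitude. The single-transition values of Ref. [3] for an ideal mirror range from $2\times10^2$ to $5\times10^4$ rad/s. This estimate suggests that an experiment needs a chiral structure with resonances near the microwave transitions of the atom.

## VI. Conclusions

We have obtained the Casimir–Polder shift and decay rate for parallel motion at arbitrary speed and distance, including dispersion and absorption. For in-plane isotropic surfaces, the first-order effects reduce to the three integrals (18)–(20).

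Passivity and causality alone bound the corresponding nonresonant shifts, with the optimal constants of Eqs. (26)–(28). They also imply that a surface hides the motion exactly when Eq. (29) holds. In particular, the perfect nonreciprocal mirror leaves no footprint. A dispersionless topological insulator has no $z^{-3}$ footprint in $T$, and the perfect chiral mirror violates the assumptions of passivity and causality.

All results refer to zero temperature and to second order in the dipole coupling. The bounds do not cover the resonant terms, which can be large near a sharp surface mode, or surfaces with in-plane anisotropy. Their optimality is established with idealized media in the near field, so smaller bounds can hold at large distance. Perpendicular motion is not treated here.

## Appendix A: Spectral representation of the reflection matrix

Fix $\kappa>0$. For $\mathrm{Im}\,\omega>0$, take $\mathbf q=q\mathbf e_x$ with $q^2=\kappa^2+\omega^2$.

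This point lies in the domain of property 2. To see this, write $q=q_1+iq_2$ and $\omega=\omega_1+i\omega_2$. Then $q_1q_2=\omega_1\omega_2$ and $q_1^2-q_2^2=\omega_1^2-\omega_2^2+\kappa^2$. If $|q_2|\ge\omega_2$, the first relation gives $|q_1|\le|\omega_1|$, which contradicts the second.

Since $r$ is even in $q$, it is analytic in the upper half of the $\omega$ plane. Equivalently, it is analytic in the unit disk of the variable

$$
\rho=\frac{\kappa+i\omega}{\kappa-i\omega}.\tag{A1}
$$

Decompose the field into helicity components, with $\mathbf B_h=-ih\mathbf E_h$. The cross terms drop out of the flux, and

$$
\mathrm{Re}(\mathbf E\times\mathbf B^*)\cdot\mathbf e_z=\frac12\sum_h\left(|E_{h,x}-ihE_{h,y}|^2-|E_{h,x}+ihE_{h,y}|^2\right).\tag{A2}
$$

By Eq. (2), the pair $(E_x-ihE_y,\;E_x+ihE_y)$ equals $(\rho,1)$ for $\mathbf u_h^-$ and $-(1,\rho)$ for $\mathbf u^+_h$. The common factor $i(\kappa-i\omega)/\sqrt2$ has been omitted.

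Let $\psi$ be the vector of incident amplitudes in the helicity basis, which is unitarily related to the $s,p$ basis. Property 3 becomes

$$
\|(\rho-r)\psi\|\le\|(1-\rho r)\psi\|.\tag{A3}
$$

If $(1-\rho r)\psi=0$, this forces $(\rho-r)\psi=0$, hence $(1-\rho^2)\psi=0$ and $\psi=0$. Thus $V=(\rho-r)(1-\rho r)^{-1}$ is an analytic contraction. It follows that

$$
C=(1+\rho V)(1-\rho V)^{-1}=\frac{1+\rho^2-2\rho r}{1-\rho^2}\tag{A4}
$$

is analytic in the disk, has a positive Hermitian part, and equals $1$ at $\rho=0$.

The matrix Riesz–Herglotz theorem [19] states that any such function has the form

$$
C=\int dP(\theta)\,\frac{1+\rho e^{i\theta}}{1-\rho e^{i\theta}},
$$

where $P$ is a positive matrix measure on the circle with total mass $1$. Solving Eq. (A4) for $r$ gives

$$
r=\int dP(\theta)\,\frac{\rho-e^{i\theta}}{1-\rho e^{i\theta}}.\tag{A5}
$$

The substitution $e^{i\theta}=(\kappa-i\Omega)/(\kappa+i\Omega)$ turns this into Eq. (7).

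Let $P_h$ be the diagonal elements of $P$ in the helicity basis. Then $m-ih\chi=2\int dP_h\,\Omega/(\Omega-\omega)-1$. This vanishes at $\omega=i\kappa$, where $q=0$. Taking real and imaginary parts,

$$
\int\frac{\Omega^2\,dP_h}{\Omega^2+\kappa^2}=\frac12,\qquad\int\frac{\Omega\,dP_h}{\Omega^2+\kappa^2}=0 .\tag{A6}
$$

Consequently,

$$
m-ih\chi=2\int dP_h\left[\frac{\Omega}{\Omega-\omega}-\frac{\Omega(\Omega+\omega)}{\Omega^2+\kappa^2}\right]=2\int dP_h\,\frac{\Omega\,(\kappa^2+\omega^2)}{(\Omega-\omega)(\Omega^2+\kappa^2)}.\tag{A7}
$$

This is Eq. (8) with $d\nu_h=2\kappa^2dP_h/(\Omega^2+\kappa^2)$. By Eq. (A6), $\nu_h$ has unit mass. Summing over $h$ gives the stated relation for $\mathrm{tr}\,P$.

## Appendix B: Doppler and Röntgen terms

Define the dyadics

$$
\mathbb D_S=i(\mathbf e_z\mathbf e_x-\mathbf e_x\mathbf e_z),\qquad\mathbb D_T=\mathbf e_y\mathbf e_z+\mathbf e_z\mathbf e_y,\qquad\mathbb D_R=\mathbf e_y\mathbf e_z-\mathbf e_z\mathbf e_y .
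$$

Their contractions $v\,\mathbf d\cdot\mathbb D\cdot\mathbf d^*$ are $2S$, $2T$ and $2iR$, respectively. With $\langle\cdot\rangle$ the average over $\phi$, the integration measure is

$$
\int\frac{d^2q}{(2\pi)^2}\frac{e^{-2\kappa z}}{2\kappa}(\cdot)=\frac1{4\pi}\int_{-i\omega}^\infty d\kappa\,e^{-2\kappa z}\langle\cdot\rangle .
$$

To first order, Eq. (3) gives

$$
\tilde{\mathbf u}_s^\pm=\mathbf u^\pm_s+v\,(q\mathbf e_y\pm i\kappa\sin\phi\;\mathbf e_z),\qquad\tilde{\mathbf u}_p^\pm=\mathbf u_p^\pm-v\omega\cos\phi\;\mathbf e_z .\tag{B1}
$$

Inserting these corrections into Eq. (4) and averaging over $\phi$ yields the Röntgen term

$$
\frac v{8\pi}\int_{-i\omega}^\infty d\kappa\,e^{-2\kappa z}\left[\kappa\omega(r_{ss}-r_{pp})\,\mathbb D_S+(\kappa^2+3\omega^2)\,b\,\mathbb D_T+3q^2\chi\,\mathbb D_R\right].\tag{B2}
$$

The Doppler term comes from the argument $\omega+vq_x$ in Eq. (12). It equals $v\partial_\omega\int d^2q\,q_x\mathbb g_0/(2\pi)^2$, that is,

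$$
\frac v{8\pi}\,\partial_\omega\int_{-i\omega}^\infty d\kappa\,e^{-2\kappa z}\,q^2\left[\kappa r_{pp}\,\mathbb D_S-\omega b\,\mathbb D_T-\omega\chi\,\mathbb D_R\right].\tag{B3}
$$

The integrand vanishes at the lower limit. The derivative can therefore be taken under the integral at fixed $\kappa$, with $\partial_\omega q^2=2\omega$. Adding Eqs. (B2) and (B3) gives Eqs. (17)–(20). In particular, the terms $(\kappa^2+3\omega^2)b$ cancel.

## Appendix C: The integral inequality and its optimality

We rescale frequencies so that $\kappa=1$. Since $r(i\xi)$ is real, Eq. (7) gives

$$
-\xi\partial_\xi r_{pp}=\int dP_{pp}\,\frac{4\xi^2\Omega^2}{(\Omega^2+\xi^2)^2}\ge0 .\tag{C1}
$$

The same formula holds for $-\xi\partial_\xi b$, with the signed measure $\mathrm{Re}\,P_{sp}$ in place of $P_{pp}$. Positivity of $P$ implies $P_{pp}\le\mathrm{tr}\,P$ and $|\mathrm{Re}\,P_{sp}|\le\frac12\mathrm{tr}\,P$. Together with Eq. (9), this gives

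$$
0\le w_S\le\int d\nu\,W,\qquad|w_T|\le\frac12\int d\nu\,W,\tag{C2}
$$

where

$$
W=(1-\xi^2)\left[\frac{4\xi^2\Omega^2(1+\Omega^2)}{(\Omega^2+\xi^2)^2}+\frac{2\xi^2\Omega^2}{\Omega^2+\xi^2}\right].
$$

As $\nu$ is a probability measure, it suffices to prove $\int_0^1K(\xi/\omega_0)\,W\,d\xi/\xi\le\pi/4$ for every $\Omega\neq0$.

Put $t=|\Omega|/\sqrt{1+\Omega^2}<1$ and $\xi=tx/\sqrt{1+t^2x^2}$, with $0<x<\infty$. Then

$$
W=4K(x)^2(1+g),\qquad g=\frac{t^2(1+x^2)}{2(1+t^2x^2)},\qquad\frac{d\xi}\xi=\frac{dx}{x(1+t^2x^2)}.\tag{C3}
$$

We use $(1+g)^{3/2}\le1+\frac32g+\frac38g^2$ and the integrals

$$
\frac{16}\pi\int_0^\infty\frac{x^2\,dx}{(1+x^2)^{4-j}(1+t^2x^2)^j}=\frac1{(1+t)^3}\times\begin{cases}1+3t,&j=1,\\4,&j=2,\\(3+t)/t,&j=3.\end{cases}
$$

These follow by differentiating $\int_0^\infty x^2dx/[(x^2+A^2)(x^2+B^2)]=\pi/[2(A+B)]$ with respect to $A$ and $B$. We obtain

$$
\int_0^1W^{3/2}\,\frac{d\xi}\xi\le\frac\pi2\,\frac{1+3t+3t^2+\frac3{32}t^3(3+t)}{(1+t)^3}\le\frac\pi2 .\tag{C4}
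$$

Since $\int_0^\infty K^3dx/x=\pi/16$, Hölder's inequality gives

$$
\int_0^1K(\xi/\omega_0)\,W\,\frac{d\xi}\xi\le\Big(\frac\pi{16}\Big)^{1/3}\Big(\frac\pi2\Big)^{2/3}=\frac\pi4 .\tag{C5}
$$

This proves the two estimates used in Sec. III C.

It remains to show that the constants are optimal. In each example we first let $z\to0$, so that the integrals are governed by $\kappa\to\infty$.

**Equation (26).** Take a half-space with constant $\mu$ and $\varepsilon=1/\mu-\omega_0^2/\omega^2$. Its energy density is at least $(E^2/\mu+\mu H^2)/2\ge|\mathbf E\times\mathbf H|$, so it is admissible. Letting $\kappa\to\infty$ and then $\mu\to\infty$ gives

$$
r_{ss}\to1,\qquad r_{pp}\to\frac{\omega_0^2-\xi^2}{\omega_0^2+\xi^2},\qquad w_S\to4K(\xi/\omega_0)^2 .
$$

Since $W\le3/2$, dominated convergence applies. The inner integral in Eq. (23) tends to $4\int_0^\infty K^3dx/x=\pi/4$.

**Equation (27).** Apply a duality rotation by $\pi/4$ to the same medium. This preserves the energy density, the flux and the vacuum equations. It multiplies waves of helicity $h$ by $e^{\mp ih\pi/4}$, and so turns $a$ into $\pm b$. Hence $|w_T|\to2K(\xi/\omega_0)^2$ with a fixed sign. The inner integral in Eq. (24) tends to $\pi/8$ in modulus.

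**Equation (28).** Take $\varepsilon=\mu=1$ and $\kappa_c=2\Omega/\omega$, with $\Omega>0$. Maxwell's equations read

$$
\nabla\times\mathbf H=\partial_t\mathbf E-2\Omega\mathbf H,\qquad\nabla\times\mathbf E=-\partial_t\mathbf H-2\Omega\mathbf E .
$$

They conserve $(E^2+H^2)/2$ with flux $\mathbf E\times\mathbf H$, so the medium is admissible. By Eq. (38), $\chi(i\xi,\kappa)\to K(\xi/\Omega)$ as $\kappa\to\infty$.

This limit saturates the integral bound (10). By Fatou's and Scheffé's lemmas, the convergence therefore holds in $L^1(d\xi/\xi)$. Letting $\Omega/\omega_0\to\infty$ afterwards, the inner integral in Eq. (25) tends to $\pi/2$.

## References

[1] J. Klatt, R. Bennett, and S. Y. Buhmann, *Spectroscopic signatures of quantum friction*, arXiv:1601.02765.

[2] S. Y. Buhmann *et al.*, *Quantum sensing protocol for motionally chiral Rydberg atoms*, arXiv:2012.12959.

[3] O. J. Franca, F. Spallek, S. M. Giesen, R. Berger, K. Singer, S. Aull, and S. Y. Buhmann, Phys. Rev. A **112**, 012803 (2025). Comparisons refer to the text of arXiv:2412.18044.

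[4] G. V. Dedkov and A. A. Kyasov, J. Phys.: Condens. Matter **20**, 354006 (2008).

[5] G. Pieplow and C. Henkel, New J. Phys. **15**, 023027 (2013).

[6] F. Intravaia, M. Oelschläger, D. Reiche, D. A. R. Dalvit, and K. Busch, *Quantum rolling friction*, arXiv:1809.05915.

[7] M. I. Shaukat and M. G. Silveirinha, *Impact of chiral-transitions in quantum friction*, arXiv:2306.00151.

[8] M. V. Gurrieri, K. Busch, and F. Intravaia, *Nonequilibrium Casimir-Polder force: Magnus-like effect*, arXiv:2606.31610.

[9] C. D. Fosco, F. C. Lombardo, and F. D. Mazzitelli, *Lamb shift of a static atom facing a rotating surface*, arXiv:2607.01495.

[10] A. Lambrecht, M.-T. Jaekel, and S. Reynaud, *The Casimir force for passive mirrors*, arXiv:quant-ph/9801055.

[11] P. S. Venkataram, S. Molesky, P. Chao, and A. W. Rodriguez, Phys. Rev. A **101**, 052115 (2020).

[12] M. G. Silveirinha and S. I. Maslovski, *Comment on "Repulsive Casimir force in chiral metamaterials"*, arXiv:1007.1582.

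[13] M. A. Leontovich, Sov. Phys. JETP **13**, 634 (1961).

[14] P. Creminelli, O. Janssen, B. Salehian, and L. Senatore, *Positivity bounds on electromagnetic properties of media*, arXiv:2405.09614.

[15] S. Fuchs, J. A. Crosse, and S. Y. Buhmann, Phys. Rev. A **95**, 023805 (2017).

[16] S. Y. Buhmann, D. T. Butcher, and S. Scheel, New J. Phys. **14**, 083034 (2012).

[17] I. V. Lindell and A. H. Sihvola, J. Electromagn. Waves Appl. **19**, 861 (2005).

[18] D. T. Butcher, S. Y. Buhmann, and S. Scheel, New J. Phys. **14**, 113013 (2012).

[19] F. Gesztesy and E. Tsekanovskii, Math. Nachr. **218**, 61 (2000).
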